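\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\newtheorem*{bthm}{Main Theorem}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\KK}{\mathbb K}
\newcommand{\RR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Ro}{\mathring R}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
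\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Einstein metrics on product spaces]
{Einstein metrics on product spaces\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biquard and Mazzeo showed that a product of two nondegenerate asymptotically
real, complex, quaternionic or octonionic hyperbolic Einstein spaces can be
deformed so as to realize any nearby conformal infinity on its corner. We give a
proof in which the maximum principle and local elliptic estimates replace their
parametrix construction. We also show that the uniqueness statement needs a decay
hypothesis when one of the factors is unstable.
\end{abstract}

\maketitle

\section{Introduction}

Graham and Lee \cite{GL} proved that every conformal structure near the round one
on a sphere is the conformal infinity of an Einstein metric on the ball. Biquard
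\cite{Biq} developed the corresponding theory for metrics asymptotic to any of
the hyperbolic spaces $\KK H^m$, called A$\KK$H metrics. Biquard and Mazzeo
\cite{BM} then treated a product $M=M_1\times M_2$ of two such spaces. Here the
conformal infinity is a $(G_1\times G_2)$-conformal structure on the corner
$\del M_1\times\del M_2$. The purpose of this paper is to give an elementary
proof of their theorem.

Most of the work in \cite{BM}, which is the only proof known to us, concerns the
linearized gauged Einstein operator
\[
L^g=\nabla^*\nabla-2\Ro .
\]
Biquard and Mazzeo set up a pseudodifferential calculus for each rank one
geometry, estimate the resolvent uniformly along the imaginary axis, and write
the Green function of the product as a contour integral, following \cite{MV}.
They then build a parametrix for each nearby metric, because deforming a
quaternionic contact structure changes the function spaces.

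We replace all of this by one vanishing theorem,
Proposition~\ref{pr:vanish}. The maximum principle does not apply directly to
slowly decaying solutions of $L^gu=0$, since the curvature term has the wrong
sign. But suppose that the first factor is a hyperbolic space, and average $u$
over the rotations about a point of that factor. Far from this point, the angular
derivatives of the average compensate for the curvature term. Its norm then
satisfies a scalar inequality in which the second factor appears only through its
Laplacian. A compactness argument turns the vanishing theorem into an estimate,
and this argument is not affected if the function spaces vary. It also allows
weights such as $x_1^s+x_2^s$, where $x_j$ is a defining function for $\del M_j$,
which vanish only at the corner.

In the following statement $\Lambda^i$ is the geometric H\"older space
$\Lambda^{i,\alpha}$ and $Q_j$ is the homogeneous dimension of $\del M_j$. The
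numbers $\sigma_j\in[0,Q_j/2]$ are defined in \eqref{eq:sigma}. They vanish if
both factors are \emph{stable}, by which we mean that neither $L^{g_j}$ has a
negative $L^2$ eigenvalue. The other terms are recalled in \S\ref{sec:akh} and
\S\ref{sec:approx}.

\begin{bthm}
For $j=1,2$ let $(M_j,g_j)$ be an A$\KK_j$H space with $\Ric(g_j)=-g_j$, and let
$\fc$ be the conformal infinity of $g=g_1+g_2$. Suppose that $L^{g_1}$, $L^{g_2}$
and $L^g$ have no $L^2$ kernel. Let $\fc'$ be a smooth, globally integrable
$(G_1\times G_2)$-conformal structure.
\begin{enumerate}
\item If $\fc'$ is close enough to $\fc$ in $C^{2,\alpha}$, then it is the
conformal infinity of a near product hyperbolic metric $g'$ with $\Ric(g')=-g'$.
As $\fc'\to\fc$, the metric $g'$ tends to $g$ in $C^{2,\alpha}$ on compact sets,
and in $\Lambda^2$ if the distributions of $\fc'$ are those of $\fc$.
\item Let $W=x_1^{s_1}x_2^{s_2}$ with $\sigma_j<s_j<Q_j$. If both factors are
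stable one may also take $W=x_1^s+x_2^s$ with $0<s<\min Q_j$. There is an
$\epsilon_0>0$ such that, for all $\fc'$ close enough to $\fc$, any metric $g''$
with
\[
\Ric(g'')=-g'',\qquad \|g''-g'\|_{\Lambda^2}<\epsilon_0,\qquad
g''-g'\in W\Lambda^2
\]
is carried to $g'$ by a diffeomorphism $\exp V$ with $V\in W\Lambda^2$.
\end{enumerate}
\end{bthm}

For stable factors, (2) is uniqueness among nearby Einstein metrics with
conformal infinity $\fc'$, whether or not they are near product hyperbolic. This
case includes all negatively curved factors. Unstable factors are also admitted
in \cite{BM}, where uniqueness is asserted for arbitrarily small decay rates. In
that generality the assertion is false, as we show in \S\ref{sec:solve}, and this
is the reason for the thresholds $\sigma_j$. Existence holds in all cases.

The scheme of the nonlinear argument, including the equations on the boundary
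faces, is taken from \cite{BM}. The Bianchi gauge and the reduction to radial
sections come from \cite{Biq}. Bamler \cite{Bam} also exploits the curvature of
the bundle to improve on the scalar maximum principle, in his heat kernel
estimates on symmetric spaces. Proving weighted estimates by passing to limit
spaces is a familiar device in gluing problems, and our rescaled charts appear in
\cite{AB}. We use no result of \cite{BM}, no rank one Fredholm or deformation
theorem, and no polyhomogeneity of the $g_j$.

Metrics are smooth in the interior, $\Delta=\nabla^*\nabla$, and symmetric
$2$-tensors are identified with endomorphisms when convenient. The letters $c,C$
denote positive constants.

In \S\ref{sec:akh} we collect what is needed about A$\KK$H spaces. The linear
theory is in \S\ref{sec:lin}, with a supplement in \S\ref{sec:neg} which is needed
only for unstable factors. The approximate solution is built in
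\S\ref{sec:approx}, and the proof is completed in \S\ref{sec:solve}.

\section{Asymptotically $\KK$ hyperbolic geometry}\label{sec:akh}

\subsection*{The model spaces}
Let $H=\KK H^m$, $m\ge2$, have maximal sectional curvature $-1$ and isometry
group $G$. It is a solvable group with a left-invariant metric. Its Lie algebra
is the orthogonal sum $\RR e_0\oplus\fv\oplus\fz$, where $\fv=\KK^{m-1}$ and
$\fz=\operatorname{Im}\KK$. Let $e_a$ run through orthonormal bases $Y_i$ of $\fv$
and $Z_l$ of $\fz$, and put $\omega_a=1$ on $\fv$ and $\omega_a=2$ on $\fz$. The
nonzero brackets are
\[
[e_a,e_0]=\omega_ae_a,\qquad [Y,Y']=-2\sum_l\la J_lY,Y'\ra Z_l ,
\]
where the $J_l$ are anticommuting orthogonal complex structures on $\fv$. Set
$Q=\sum\omega_a$ and $\lambda=\sum\omega_a^2$, so that $\Ric=-\lambda$.

Write $A_e$ for $\nabla_e$ acting on left-invariant fields, and $A_a=A_{e_a}$.
Koszul's formula gives $A_{e_0}=0$ and
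\begin{equation}\label{eq:koszul}
\begin{gathered}
A_ae_0=\omega_ae_a,\qquad A_YY'=-\la Y,Y'\ra e_0+\tfrac12[Y,Y'],\\
A_{Z_l}Y=J_lY,\qquad A_ZZ'=-2\la Z,Z'\ra e_0 .
\end{gathered}
\end{equation}
Thus $R(e_0,e_a)=\omega_aA_a$. The sectional curvature is
$-1-3\sum_l\la J_lY,Y'\ra^2$ on $\fv$ and $-4$ on $\fz$. On any manifold, if $h$
has eigenvalues $h_i$ and $K_{ij}$ are the sectional curvatures in an orthonormal
eigenbasis, then $\la\Ro h,h\ra=\sum_{i\ne j}K_{ij}h_ih_j$.

The next lemma is equivalent to the known bound on the indicial roots of $L$
\cite[\S I.4]{Biq}. We include a proof.

\begin{lemm}\label{le:alg}
On $H$, every symmetric $h$ satisfies $\sum_a|[A_a,h]|^2\ge2\la\Ro h,h\ra$.
\end{lemm}

\begin{proof}
Since $H$ is symmetric, $R(v,v')=\sum_T\la Tv,v'\ra T$, where $T$ runs through an
orthonormal basis of the isotropy algebra for a multiple of the Killing form of
$G$. Hence
\[
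\sum_T|[T,h]|^2=-\sum_{i\ne j}K_{ij}(h_i-h_j)^2=2\lambda|h|^2+2\la\Ro h,h\ra .
\]
Also $\la A_a,T\ra=\omega_a^{-1}\la Te_0,e_a\ra$, so the $A_a$ form an orthonormal
basis of the complement of $\mathfrak m=\{T:Te_0=0\}$. The lemma therefore says
that the Casimir operator of $\mathfrak m$ on $\Sym^2$ is at most $2\lambda$. Its
largest eigenvalue is the maximum of $|\mu+\varrho|^2-|\varrho|^2$ over the
weights $\mu$ of $\Sym^2$, where $\varrho$ is half the sum of the positive roots
of $\mathfrak m$. This is convex in $\mu$, and a weight $\mu'+\mu''$ is the
midpoint of the weights $2\mu'$ and $2\mu''$. So it is enough to treat $h$
supported on $\RR e_0$, on $\fz$ or on $\fv$.

In the first case $\mathfrak m$ acts trivially. In the second,
$\sum_l|[A_{Z_l},h]|^2=8|h|^2$ and $2\la\Ro h,h\ra=8|h|^2-8(\tr h)^2$. In the
third, take the $Y_i$ to be eigenvectors and put
$b_{ij}=\sum_l\la J_lY_i,Y_j\ra^2$. Then
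\begin{align*}
\sum_a|[A_a,h]|^2&=2|h|^2+\sum b_{ij}\big(h_i^2+h_j^2+(h_i-h_j)^2\big),\\
2\la\Ro h,h\ra&=2|h|^2-2(\tr h)^2-6\sum b_{ij}h_ih_j ,
\end{align*}
and the difference is $2(\tr h)^2+2\sum b_{ij}(h_i+h_j)^2$.
\end{proof}

From now on the metric of $H$ is multiplied by $\lambda$, so that $\Ric=-1$.

\subsection*{A$\KK$H metrics}
Let $M$ be the interior of a compact connected manifold with boundary $X$. Fix a
defining function $x$ and a collar $\{x\le1\}=(0,1]\times X$. A
\emph{$G$-conformal structure} on $X$ is a distribution $\cD$, with metrics
$\gamma$ on $\cD$ and $\eta^2$ on $TX/\cD$, such that the graded Lie algebra
$\cD\oplus TX/\cD$ is isometrically isomorphic to $\fv\oplus\fz$ at each point.
These data are smooth, and $(\gamma,\eta^2)$ is identified with
$(f\gamma,f^2\eta^2)$ for $f>0$. Extend $\gamma$ by zero on a fixed complement of
$\cD$, and set
\[
g_0(\gamma,\eta)=\lambda\Big(\frac{dx^2+\gamma}{x^2}+\frac{\eta^2}{x^4}\Big).
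\]
Its volume form is comparable to $x^{-Q-1}dx\,dy$.

Cover $X$ by finitely many coordinate patches, each with an orthonormal frame
$E_a$ adapted to $\cD$ and its complement. For $p=(x_p,y_p)$ in the collar,
choose a patch containing a ball of fixed size about $y_p$, and define the chart
\[
\Phi_p(x,\xi)=\Big(x_px,\ y_p+\sum_ax_p^{\omega_a}\xi_aE_a(y_p)\Big),
\qquad\xi=(\xi',\xi'')\in\fv\oplus\fz .
\]
By Taylor's formula, the frame $-x\del_x$, $x^{\omega_a}E_a$ pulls back, with an
error $O(x_p)$ in $C^{2,\alpha}$ on compact sets, to $-x\del_x$, $xY^0_i$,
$x^2Z^0_l$, where
\begin{equation}\label{eq:frame}
Y_i^0=\del_{\xi_i'}+\sum_{j,l}c_{ij}^l\,\xi_j'\del_{\xi_l''},\qquad
Z_l^0=\del_{\xi_l''},
\end{equation}
and the $c_{ij}^l$ are bounded constants. These fields are complete, and their
brackets are those of $\cD\oplus TX/\cD$ at $y_p$. So the new frame is a
left-invariant frame of $H$. We record the consequence:
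\begin{equation}\label{eq:freeze}
\parbox{0.84\textwidth}{\emph{In the chart $\Phi_p$, up to errors $O(x_p)$ in
$C^{2,\alpha}$ on compact sets, $g_0(\gamma,\eta)$ is the metric of $H$ and any
$C^{2,\alpha}$ function on $X$ is constant.}}
\end{equation}
The bounds depend only on $C^{2,\alpha}$ bounds for the data.

For $W>0$ with $|d\log W|$ bounded, the norm of $u$ in $W\Lambda^i$ is the
supremum over $p$ of $W(p)^{-1}\|\Phi_p^*u\|_{C^{i,\alpha}}$, taken on a fixed
neighbourhood of $(1,0)$. Finitely many further charts cover the rest of $M$. On
$H$ we use left translates of one chart, and on products we use product charts.
The Schauder estimates hold in all these spaces.

A metric $g$ is \emph{A$\KK$H} if $g=g_0(\gamma,\eta)+e$ on the collar, with
$e\in x^{3\nu}\Lambda^2$ for some $\nu>0$. We may suppose that $3\nu\le1$. Then
\begin{equation}\label{eq:tau}
\Delta x^s=\big(\tau(s)+O(x^{3\nu})\big)x^s,\qquad\tau(s)=s(Q-s)/\lambda .
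\end{equation}
On the model $H$ the letter $x$ denotes the coordinate in \eqref{eq:frame}, and
\eqref{eq:tau} holds with no error term.

\begin{lemm}\label{le:koiso}
Let $g$ be A$\KK$H Einstein, and suppose that $L^g$ has no $L^2$ kernel. Then
$\dim M\ge3$, and there is a $c>0$ such that $L\ge c$ on $L^2(H)$ and the
spectrum of $L^g$ below $c$ consists of finitely many negative eigenvalues of
finite multiplicity.
\end{lemm}

\begin{proof}
In dimension two $M$ is a hyperbolic surface with funnel ends, and the quadratic
differentials which are holomorphic up to the boundary give an $L^2$ kernel. So
$\dim M\ge3$. Koiso's Weitzenb\"ock formula \cite[\S12.H]{Bes} shows that when
$\Ric=-1$ and $h$ has compact support,
\[
\int\la Lh,h\ra\ge\int\big(|h|^2-\la\Ro h,h\ra\big)
=-\frac12\int\sum_{i\ne j}K_{ij}(h_i+h_j)^2 .
\]
In dimension at least three, $\sum_{i\ne j}(h_i+h_j)^2$ is positive definite. So
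the right side has integrand at least $c|h|^2$ on $H$, and also on $M$ outside a
compact set. By Rellich's lemma the essential spectrum of $L^g$ is positive.
\end{proof}

\subsection*{Varying the conformal infinity}
Let $g$ be Einstein, and let $(\bar\gamma,\bar\eta)$ be a $G$-conformal structure
within $\e$ of $(\gamma,\eta)$ in $C^{2,\alpha}$. Its distribution may differ from
$\cD$. Fix a cutoff $\chi$, equal to $1$ on $[0,\frac12]$ and to $0$ on
$[\frac34,\infty)$, and put
\begin{equation}\label{eq:gbar}
\bar g=g+\chi(x)\big(g_0(\bar\gamma,\bar\eta)-g_0(\gamma,\eta)\big)
-\chi(x/\rho)\,e .
\end{equation}
Here $\rho=\rho(\e)$ tends to $0$ with $\e$, so slowly that the H\"older norms
defined by the two structures are uniformly equivalent on $\{x\ge\rho/4\}$. For
$\e=0$ we take $\bar g=g$.

A bar on an operator refers to $\bar g$, and the spaces it acts on are those of
$(\bar\gamma,\bar\eta)$. \emph{Constants are independent of $\e$ unless we say
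otherwise, and $o(1)$ refers to $\e\to0$.} By construction $\bar g\to g$ in
$C^{2,\alpha}$ on compact sets, and $\bar g-g_0(\bar\gamma,\bar\eta)$ is bounded
in $x^{3\nu}\Lambda^2$. Hence \eqref{eq:tau} holds uniformly, and
$\Ric(\bar g)+\bar g=o(1)$ in $\Lambda^0$.

\section{Linear elliptic theory on products}\label{sec:lin}

We assume the hypotheses of the Main Theorem. We use the same $\nu$ for both
factors, apply \eqref{eq:gbar} to each, and put $\bar g=\bar g_1+\bar g_2$. On a
Riemannian product, $L$ preserves the three summands of $\Sym^2T^*M$. It acts as
$\nabla^*\nabla$ on $T^*M_1\otimes T^*M_2$, as
\[
P=L_1+\Delta_2
\]
on $\Sym^2T^*M_1$, and symmetrically on $\Sym^2T^*M_2$. So we only need to study
$\nabla^*\nabla$ and $P$.

\subsection*{Weights and the maximum principle}
We work on $N_1\times N_2$, where $N_j$ is $M_j$ or its model $H_j$, and $N_2$ may
also be a point. A \emph{weight} is a nonempty finite sum
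\[
W=\sum a\,x_1^sx_2^{s'},\qquad a>0,\quad0\le s<Q_1,\quad0\le s'<Q_2,\quad
(s,s')\ne(0,0),
\]
with $s'=0$ if $N_2$ is a point.

For $0<s<Q_j$ there is a function $\phi_s>0$ on $N_j$, equal to $x_j^s$ outside a
compact set, with $\Delta\phi_s\ge c\phi_s$. On $H_j$ take $x_j^s$. On $M_j$,
\eqref{eq:tau} shows that $F(x_j^s)$ is superharmonic if $F$ is concave and
nondecreasing, equal to the identity near $0$, and constant beyond a small value.
Add to it a small multiple of a compactly supported function whose Laplacian is
$1$ wherever $F(x_j^s)\ne x_j^s$. The resulting $\phi_s$ also works for $\bar g_j$
when $\e$ is small. Put $\phi_0=1$. Replacing the powers of $x_j$ by these
functions changes $W$ by a bounded factor, so we may assume that
\[
\Delta W\ge cW .
\]
We write $\phi$ for the sum of the functions $\phi_{s'}$ on $N_2$ which occur in
$W$. Thus $\Delta_2\phi\ge0$, and $W\le C\phi$ over any compact subset of $N_1$.

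\begin{lemm}\label{le:max}
Let $t\in\RR$, and let $W>0$ satisfy $(\Delta+t)W\ge cW$ and $|d\log W|\le C$ on
a closed domain. Let $f\le CW$ be continuous, with $f\le0$ on the boundary and
$(\Delta+t)f\le0$ where $f>0$. Then $f\le0$.
\end{lemm}

\begin{proof}
Each of our spaces has a proper function $\vartheta$, bounded below, with bounded
gradient and Laplacian: use $-\log x_j$ on $M_j$ and $\log\cosh$ of the distance
on $H_j$. For small $\epsilon>0$ the function $W'=e^{\epsilon\vartheta}W$
satisfies $(\Delta+t)W'>0$. If $f$ is positive somewhere, then $f/W'$ has a
positive interior maximum, and there $(\Delta+t)f>0$.
\end{proof}

\begin{coro}\label{co:rough}
For any weight $W$ and $t\ge0$, the operator
$\nabla^*\nabla+t:W\Lambda^2\to W\Lambda^0$ is invertible on any tensor bundle,
and $(c+t)\sup|u|/W\le\sup|(\nabla^*\nabla+t)u|/W$. It is also invertible for
$W=1$ if $t>0$.
\end{coro}

\begin{proof}
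The estimate follows from Kato's inequality and Lemma~\ref{le:max}. It also holds
for the Dirichlet problems on an exhaustion, which gives existence.
\end{proof}

\subsection*{A vanishing theorem}
In the next two statements $t\ge0$ is fixed. If $N_2$ is a point, we allow in them
any exponents $s$ with $\tau_1(s)+t>0$.

\begin{prop}\label{pr:vanish}
If $(P+t)u=0$ on $H_1\times N_2$ and $|u|\le W$ for a weight $W$, then $u=0$.
\end{prop}

\begin{proof}
Rescale the product so that $H_1$ is normalized as in Lemma~\ref{le:alg}. Fix
$o\in H_1$, with isotropy group $\mathsf K$ and distance function $r$, and fix a
unit vector $h\in E=\Sym^2T_o^*H_1$. The average
\[
U=\int_{\mathsf K}(\mathsf k\cdot u)\otimes\mathsf kh\;d\mathsf k
\]
is a $\mathsf K$-invariant section of $\Sym^2T^*H_1\otimes E$, and $(P+t)U=0$. Its
trace at $(o,q)$ is $\la u(o,q),h\ra$, so it is enough to show that $U=0$. The
function $f=|U|$ is radial on $H_1$. It is bounded by the average $W^{\mathsf K}$
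of $W$, which again satisfies $(\Delta+t)W^{\mathsf K}\ge cW^{\mathsf K}$ and has
bounded logarithmic gradient.

Take a parallel frame $e_0,e_a$ along a ray from $o$ with tangent $e_0$. The
Killing field $V_a$ generated by $A_a$ satisfies
$\nabla_{e_0}\nabla V_a=R(e_0,V_a)$. Along the ray this gives
$V_a=\sinh(\omega_ar)e_a$ and $\nabla V_a=\cosh(\omega_ar)A_a$. By invariance, the
Lie derivative of $U$ along $V_a$ is given by the action of $A_a$ on $E$, so it is
$O(f)$. Hence, for $r\ge1$,
\[
\nabla_{e_a}U=[A_a,U]+O(e^{-r}f),
\]
where the bracket acts on the first tensor factor. Since $df(e_a)=0$, these
derivatives are left over in Kato's inequality. By Lemma~\ref{le:alg}, where $f>0$
we have
\[
f\,(\Delta+t)f\le2\la\Ro U,U\ra-\sum_a|\nabla_{e_a}U|^2\le Ce^{-r}f^2 .
\]
Let $s=3Q_1/4$. Spheres in $H_1$ have mean curvature at least $Q_1$, so
$\Delta(e^{-sr}\phi)\ge c\,e^{-sr}\phi$. Apply Lemma~\ref{le:max} to
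$f-Ce^{-sr}\phi$ on $\{r\ge r_0\}$, with $t-c/2$ in place of $t$ and with $r_0$ and
then $C$ large. We obtain $f\le Ce^{-sr}\phi$, and the derivatives of $U$ obey the
same bound.

Since $s>Q_1/2$, the function $I(q)=\|U(\cdot,q)\|_{L^2(H_1)}$ is finite and at
most $C\phi(q)$. By Lemma~\ref{le:koiso}, where $I>0$,
\begin{equation}\label{eq:L2}
I\,\Delta_2I\le\la\Delta_2U,U\ra_{L^2}=-\la(L_1+t)U,U\ra_{L^2}\le-cI^2 .
\end{equation}
Lemma~\ref{le:max} on $N_2$ now gives $I=0$.
\end{proof}

\subsection*{Passing to limits}
Let $W_n$ be weights with fixed exponents, and let $\e_n\to0$. Suppose that $u_n$
is bounded in $W_n\Lambda^2$ and that $|u_n(p_n)|\ge\frac12W_n(p_n)$. Along a
subsequence, each component of $p_n$ either converges or leaves every compact set.
In the second case we pull back by the charts centred at that component, and by
\eqref{eq:freeze} the factor converges to $H_j$. Along a further subsequence,
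$W_n/W_n(p_n)$ converges to a weight on the limit space, and $u_n/W_n(p_n)$
converges locally in $C^2$ to a nonzero section bounded by a multiple of that
weight. We call this section a \emph{limit of $u_n$ along $p_n$}.

\begin{lemm}\label{le:decay}
Let $W,W'$ be weights on $M_1\times N_2$ such that $W/W'$ is bounded over each
compact subset of $M_1$. If $u\in W\Lambda^2$ and $(P+t)u\in W'\Lambda^0$, then
$u\in W'\Lambda^2$.
\end{lemm}

\begin{proof}
Put $W_n=W'+W/n$ and $a_n=\sup|u|/W_n$. It is enough to bound $a_n$. If
$a_n\to\infty$, then $u_n=u/a_n$ is bounded in $W_n\Lambda^2$ and $(P+t)u_n\to0$ in
$W_n\Lambda^0$. Points $p_n$ at which $|u_n|\ge\frac12W_n$ must have
$x_1(p_n)\to0$. A limit along $p_n$ contradicts Proposition~\ref{pr:vanish}.
\end{proof}

Let $\psi_i$ be orthonormal eigentensors of $L_1$ for all its negative eigenvalues
$-\mu_i$. They are bounded, by local estimates. Lemma~\ref{le:decay}, with $N_2$ a
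point, $t=\mu_i$ and $W=1$, gives $\psi_i\in x_1^{Q_1+2\beta}\Lambda^2$ for some
$\beta>0$. The tensors $\bar\psi_i=(1-\chi(x_1/\rho))\psi_i$ are bounded in the
corresponding space for $\bar g_1$, and so
\begin{equation}\label{eq:psi}
(\bar L_1+\mu_i)\bar\psi_i=o(1)\quad\text{in }x_1^{Q_1+\beta}\Lambda^0 .
\end{equation}
Since $x_1^{Q_1+\beta}$ is integrable, the operator
\[
\bar\Pi u=\sum_i2\mu_i\,\bar\psi_i\int_{M_1}\la u,\bar\psi_i\ra
\]
is bounded from $W\Lambda^0$ to $x_1^{Q_1+\beta}\phi\,\Lambda^0$. We write $\Pi$
for it when $\e=0$. Then $L_1+\Pi=|L_1|\ge c$ on $L^2(M_1)$. If $M_1$ is stable,
$\bar\Pi=0$.

\begin{prop}\label{pr:inv}
For any weight $W$ on $M$ and small $\e$, the operator
$\bar P+\bar\Pi:W\Lambda^2\to W\Lambda^0$ has a uniformly bounded inverse. The
same holds if $M_2$ is replaced by a point.
\end{prop}

\begin{proof}
The terms $\Ro$ and $\bar\Pi$ are bounded for the norm $\sup|u|/W$. So
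Corollary~\ref{co:rough}, the Schauder estimates and the continuity method show
that $\bar P+\bar\Pi+t_0$ is invertible for a fixed large $t_0$. By the same
method, it remains to prove that
\[
\sup|u|/W\le C\|(\bar P+\bar\Pi+t)u\|_{W\Lambda^0},\qquad0\le t\le t_0 .
\]
If this fails, there are $\e_n\to0$, $t_n\to t$ and $u_n$ for which the left side
is $1$ and the norm on the right tends to $0$. Let $u$ be a limit along points
where $|u_n|\ge\frac12W$.

If the first factor converges to $H_1$, the term $\bar\Pi u_n=O(x_1^\beta W)$
disappears, and $u$ contradicts Proposition~\ref{pr:vanish}. Otherwise
$(P+\Pi+t)u=0$ on $M_1\times N_2$, by dominated convergence. Lemma~\ref{le:decay}
gives $u\in x_1^{3Q_1/4}\phi\,\Lambda^2$, where $\phi$ belongs to the limit weight.
So $u$ and its first two derivatives are square integrable along $M_1$. Now
\eqref{eq:L2}, with $L_1+\Pi$ in place of $L_1$, shows that $u=0$, a contradiction.
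\end{proof}

For $\mu>0$ let $s_\pm(\mu)$ be the roots of $\tau_2(s)=\mu$, with
$0<\Re s_-\le\Re s_+<Q_2$. Put
\begin{equation}\label{eq:sigma}
\sigma_2=\max_i\Re s_-(\mu_i),
\end{equation}
or $\sigma_2=0$ if $M_1$ is stable. Define $\sigma_1$ by exchanging the factors.
From now on $w=x_1^\nu+x_2^\nu$.

\begin{theo}\label{th:lin}
The following hold for small $\e$, with uniform constants.
\begin{enumerate}
\item[(a)] On $M_j$, the operators $\bar L_j$ and $\bar\Delta_j$ are invertible
from $x_j^{2\nu}\Lambda^2$ to $x_j^{2\nu}\Lambda^0$.
\item[(b)] Every $f\in w\Lambda^0$ equals $\bar Lu$ for some $u$ with
$\|u\|_{w\Lambda^2}\le C\|f\|_{w\Lambda^0}$.
\item[(c)] We have $\|u\|_{W\Lambda^2}\le C\|\bar Lu\|_{W\Lambda^0}$ for
$u\in W\Lambda^2$, if $W$ is as in the Main Theorem and the $s_j$ avoid a finite
set.
\end{enumerate}
\end{theo}

\begin{proof}
Corollary~\ref{co:rough} gives (a) for $\bar\Delta_j$. When $M_2$ is a point,
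$\bar\Pi$ has finite rank, so $\bar L_1$ has index zero. The preceding proof with
$t=0$ and without $\bar\Pi$ gives a uniform estimate for $\bar L_1$, since a limit
on $M_1$ would lie in the $L^2$ kernel of $L_1$. This proves (a). For stable
factors, (b) and (c) are contained in Corollary~\ref{co:rough} and
Proposition~\ref{pr:inv}. The unstable case is treated in the next section.
\end{proof}

\section{Factors with negative eigenvalues}\label{sec:neg}

On tensors $b\,\psi_i$, with $b$ a function on $M_2$, the operator $P$ acts as
$\Delta_2-\mu_i$. Since $L^g$ has no $L^2$ kernel, $\mu_i$ is not an $L^2$
eigenvalue of $\Delta_2$. Fix $\mu=\mu_i$, and drop the index $2$ in the two lemmas
below. In the real case, surjectivity below the indicial roots is familiar from
the edge calculus \cite{Maz}. We obtain it from a Holmgren argument, in the spirit
of \cite{BG}.

\begin{lemm}\label{le:holm}
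Suppose that $\Delta v=\mu v$ on $\{x<2\}\subset H$, and that
\[
\int|v|\,x^{-s}(1+|\xi|)^{-N}\,\frac{dx}x\,d\xi<\infty
\]
for some $N$ and some $s>\Re s_+$. Then $v=0$.
\end{lemm}

\begin{proof}
For a Schwartz function $\varphi$ put $m_\varphi(x)=\int v\varphi\,d\xi$, and let
$\|m\|_s=\int_0^2|m|x^{-s}\,dx/x$. With $\cY=\sum(Y_i^0)^2$ and $\cZ=\sum(Z_l^0)^2$,
the equation for $v$ gives
\[
(x\del_x-s_+)(x\del_x-s_-)m_\varphi=-x^2m_{\cY\varphi}-x^4m_{\cZ\varphi}.
\]
No nonzero homogeneous solution has finite norm $\|\cdot\|_s$, so $m_\varphi$ is
found by integrating twice from $x=0$. For $n\ge1$ this yields
\[
\|m_\varphi\|_{s+2n}\le n^{-2}
\big(\|m_{\cY\varphi}\|_{s+2n-2}+\|m_{\cZ\varphi}\|_{s+2n-2}\big).
\]
Let $\varphi$ be the product of a Hermite function of $\xi'$ and a function of
$\xi''$ with Fourier transform in $C_c^\infty$. By \eqref{eq:frame}, a product of
$n$ factors $\cY$ or $\cZ$ is a sum of $C^n$ terms, each with at most $2n$ creation
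or annihilation operators in $\xi'$ and at most $2n$ derivatives in $\xi''$. So any
fixed Schwartz seminorm of its value on $\varphi$ is at most $C^nn!$. Iterating,
\[
\|m_\varphi\|_s\le4^n\|m_\varphi\|_{s+2n}\le C^n/n!\longrightarrow0 .
\]
Such $\varphi$ span a dense subspace of the Schwartz space, so $v=0$.
\end{proof}

\begin{lemm}\label{le:scalar}
For small $\e$ the following hold on $M=M_2$.
\begin{enumerate}
\item[(i)] $\|v\|_{L^1}\le C\|(\bar\Delta-\mu)v\|_{L^1}$ for $v\in C_c^\infty$.
\item[(ii)] $\|v\|_{x^s\Lambda^2}\le C\|(\bar\Delta-\mu)v\|_{x^s\Lambda^0}$ for
$v\in x^s\Lambda^2$, if $\Re s_-<s<Q$ and $s\ne\Re s_+$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Otherwise there are $\e_n\to0$ and $v_n$ with $\|v_n\|_{L^1}=1$ such that
$f_n=(\bar\Delta-\mu)v_n$ has $\|f_n\|_{L^1}\le1/n$. Local $L^1$ bounds on a
function and its Laplacian give compactness in $L^1_{\rm loc}$. Any limit of $v_n$
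on $M$ is an integrable eigenfunction. It is therefore bounded, so it lies in $L^2$
and vanishes. Hence there are $r_n\to0$ such that, for large $n$, half the mass of
$v_n$ lies in $\{x\le r_n/2\}$.

Fix $0<\beta'<\Re s_-$. Let $\Omega_p$ equal $x^{\beta'}(1+|\xi|)^{-Q-1}$ at the
point $\Phi_p(x,\xi)$ when $x<2$, and let it vanish elsewhere. If
$q=\Phi_p(x,\xi)$ with $|\xi|\le R$ and $R\ge1$, then $y_q-y_p$ is $O(Rx_p)$, and
it is $O(R^2x_p^2)$ modulo the distribution at $y_q$. For fixed $q$ and $x_p$, these
points $y_p$ fill a volume at most $C(Rx_p)^Q$. Therefore
\[
\int\Omega_p(q)\,dp\le C\int_{x_q/2}^\infty(x_q/x_p)^{\beta'}\,\frac{dx_p}{x_p}
\le C .
\]
Let $B_p$ be the geodesic ball of small fixed radius about $p$. The integral of
$\int\Omega_p(|v_n|+n|f_n|)$ over $\{x_p\le r_n\}$ is bounded above, while that of
$\int_{B_p}|v_n|$ is bounded below. So there are $p_n$ with $x(p_n)\le r_n$ and
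\[
\int\Omega_{p_n}\big(|v_n|+n|f_n|\big)<C\int_{B_{p_n}}|v_n| .
\]
Divide $v_n$ by the last integral and pass to a limit in the charts $\Phi_{p_n}$.
This gives a nonzero function which satisfies the hypotheses of
Lemma~\ref{le:holm} with $s=Q-\beta'>\Re s_+$, a contradiction.

(ii) Otherwise, passing to a limit gives a nonzero solution of $\Delta v=\mu v$ on
$H$ or on $M$ with $|v|\le Cx^s$. On $H$ this contradicts Lemma~\ref{le:holm} if
$s>\Re s_+$, and Lemma~\ref{le:max} if $s_-<s<s_+$, since then $\tau(s)>\mu$. On $M$
it is enough to show that $v\in L^2$, which is clear if $s>Q/2$. If $s\le Q/2$, then
$s_-<s\le Q/2<s_+$. Lemma~\ref{le:max} near infinity then gives $|v|\le Cx^{s'}$ for
$Q/2<s'<s_+$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:lin}]
It is enough to treat $\bar P$. For (b), solve $(\bar P+\bar\Pi)u=f$, and write
$\bar\Pi u=\sum a_i\bar\psi_i$ with $a_i\in\Lambda^0(M_2)$. By (i), the Hahn--Banach
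theorem and elliptic regularity, there are $b_i$ with $(\bar\Delta_2-\mu_i)b_i=a_i$
and $\|b_i\|_{\Lambda^2}\le C\|f\|_{w\Lambda^0}$. By \eqref{eq:psi},
\[
\Big\|\bar P\Big(u+\sum b_i\bar\psi_i\Big)-f\Big\|_{w\Lambda^0}
=o(1)\|f\|_{w\Lambda^0},
\]
and iteration removes the error.

For (c), put $b_i=\int_{M_1}\la u,\bar\psi_i\ra$. Then
\[
(\bar\Delta_2-\mu_i)b_i=\int_{M_1}\la\bar Pu,\bar\psi_i\ra
-\int_{M_1}\la u,(\bar L_1+\mu_i)\bar\psi_i\ra .
\]
By (ii) and \eqref{eq:psi},
$\|\bar\Pi u\|_{W\Lambda^0}\le C\|\bar Pu\|_{W\Lambda^0}+o(1)\|u\|_{W\Lambda^2}$.
Proposition~\ref{pr:inv} now gives (c).
\end{proof}

\section{Product conformal infinities and approximate solutions}\label{sec:approx}

\subsection*{$(G_1\times G_2)$-conformal structures}
Such a structure $\fc'$ on $X=X_1\times X_2$ consists of two complementary
foliations, with a $G_j$-conformal structure $(\cD_j',\gamma_j',\eta_j')$ along the
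leaves of the $j$th, such that $[\cD_1',\cD_2']\subset\cD_1'+\cD_2'$. It is
\emph{globally integrable} if, after a diffeomorphism, the foliations are those by
the factors. We make this identification, and let $\e$ be the $C^{2,\alpha}$
distance from $\fc'$ to $\fc$. We may suppose that $\e>0$.

Brackets with sections of $\cD_2'$ preserve $\cD_1'+TX_2$. By the Jacobi identity,
so do brackets with all sections of $TX_2$. Thus $\cD_1'$ is pulled back from
$X_1$, and likewise $\cD_2'$ from $X_2$. (If $X$ is disconnected, this product form
is a standing assumption, as in \cite[\S5.1]{BM}.)

Let $(\bar\gamma_1,\bar\eta_1)$ be the restriction of $(\gamma_1',\eta_1')$ to one
leaf, and similarly for $j=2$. These data define $\bar g=\bar g_1+\bar g_2$ by
\eqref{eq:gbar}. Rescale $\gamma_j'$, by a factor $1+O(\e)$, so that it has the same
volume form on $\cD_j'$ as $\bar\gamma_j$. For a covector $a$ annihilating $\cD_j'$,
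the $2$-form $a([\cdot,\cdot])$ on $\cD'_j$ has determinant $(2|a|)^{\dim\fv_j}$. So
the volume form determines $\eta^2$, and $\eta_j'^2=\bar\eta_j^2$.

Now write $\gamma_j'=\bar\gamma_j(e^{\kappa_j}\cdot,\cdot)$, where $\kappa_j$ is
symmetric, trace-free and $O(\e)$ in $C^{2,\alpha}(X)$. If $J_l$ are the complex
structures of $\bar\gamma_j$, those of $\gamma_j'$ are $e^{-\kappa_j}J_l$. Squaring
gives $J_le^{-\kappa_j}J_l^{-1}=e^{\kappa_j}$. So $\kappa_j$ takes values in the
vector bundle
\[
\cS_j=\{\kappa\text{ symmetric}:\ \tr\kappa=0,\ \kappa J_l=-J_l\kappa
\text{ for all }l\}
\]
over $X_j$. We regard $\kappa\in\cS_j$ as the tensor
$\lambda_jx_j^{-2}\bar\gamma_j(\kappa\cdot,\cdot)$ on the collar, or as a
left-invariant tensor on $H_j$.

\begin{defi}\label{de:near}
A metric $g'$ on $M$ has \emph{conformal infinity} $\fc'$ if, near the corner and
for some $s>0$,
\[
g'-g_0(\gamma_1',\eta_1')-g_0(\gamma_2',\eta_2')\in(x_1^s+x_2^s)\Lambda^2 .
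\]
It is \emph{near product hyperbolic} if moreover, near the face $M_1\times X_2$,
\[
g'-\hat g_1-g_0(\hat\gamma_2,\eta_2')\in x_2^s\Lambda^2 ,
\]
and similarly near $X_1\times M_2$. Here $\hat g_1$ is a smooth family of A$\KK_1$H
metrics parametrized by $X_2$, and $(\hat\gamma_2,\eta'_2)$ is a family of
$G_2$-conformal structures parametrized by $M_1$.
\end{defi}

This is the form of the metrics in \cite[\S\S6.2, 7.2]{BM}. Another choice of
representative of $\fc'$ amounts to a change of the defining functions.

\subsection*{The gauged equation}
Let $B^gk=-\dv k+\frac12d\tr k$ be the Bianchi operator, and let $\delta_g^*$ be the
symmetrized covariant derivative. For a symmetric tensor $k$ put
$g_k=\bar g(e^k\cdot,\cdot)$ and
\[
\cN(k)=\big(\Ric(g_k)+g_k+\delta^*_{g_k}B^{\bar g}k\big)
(e^{-k/2}\cdot,e^{-k/2}\cdot).
\]
We use the same notation on $M_1\times H_2$ and $H_1\times H_2$. The exponentials
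are there to make the space $\cF$ in Lemma~\ref{le:face} linear. The derivative of
$\cN$ at $0$ is $\frac12\bar L$ plus terms of order zero which are linear in
$\Ric(\bar g)+\bar g$ \cite[1.174]{Bes}. In each chart $\cN$ is a smooth function of
the $2$-jets of $\bar g$ and $k$. So for $k,u$ small in $\Lambda^2$, and any $W$ with
$|d\log W|\le C$,
\begin{equation}\label{eq:quad}
\|\cN(k+u)-\cN(k)-\tfrac12\bar Lu\|_{W\Lambda^0}
\le C\big(\|k\|_{\Lambda^2}+\|u\|_{\Lambda^2}+o(1)\big)\|u\|_{W\Lambda^2}.
\end{equation}

A fibre of $\cS_j$ is the symmetric part of the Lie algebra $\mathfrak g_j$ of
trace-free endomorphisms of $\fv_j$ which infinitesimally preserve the bracket.
Thus for $\kappa\in\cS_j$ the map $e^{\kappa/2}$ is an automorphism of the solvable
Lie algebra, and the left-invariant metric $e^\kappa$ is again hyperbolic.
Moreover, computing with \eqref{eq:koszul} in an eigenbasis,
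\begin{equation}\label{eq:div}
\lambda_j\dv\kappa=\sum_a[A_a,\kappa]e_a=-(\tr\kappa)e_0=0 .
\end{equation}
Consequently $\cN$ vanishes on constant elements of $\cS_1\oplus\cS_2$ on
$H_1\times H_2$.

Put $k_0=\chi(x_1)\chi(x_2)(\kappa_1+\kappa_2)$, so that $g_{k_0}$ has conformal
infinity $\fc'$. By the last remark and \eqref{eq:freeze}, $\cN(k_0)$ is bounded in
$(x_1^{3\nu}+x_2^{3\nu})\Lambda^0$. It is also $o(1)$ in $\Lambda^0$. Hence
\begin{equation}\label{eq:k0}
k_0=o(1)\ \text{in }\Lambda^2,\qquad\cN(k_0)=o(1)\ \text{in }w\Lambda^0 .
\end{equation}
This and Theorem~\ref{th:lin}(b) are already enough to produce an Einstein metric
with conformal infinity $\fc'$. The next step serves only to obtain its form at the
faces.

\subsection*{The boundary faces}
Fix $y\in X_2$. Let $\cF$ be the space of tensors $k=k_1+\kappa$ on $M_1\times H_2$,
where $k_1$ is a symmetric tensor on $M_1$ and $\kappa$ is a map from $M_1$ to the
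fibre of $\cS_2$ at $y$.

\begin{lemm}\label{le:face}
The operator $\cN$ maps $\cF$ to itself. Its derivative at $0$ on $\cF$ is
$\frac12(\bar L_1\oplus\bar\Delta_1)+o(1)$.
\end{lemm}

\begin{proof}
We have $g_k=\hat g+\Sigma$, where $\hat g$ is a metric on $M_1$ and
$\Sigma=e^\kappa$ is a family of hyperbolic metrics with a common volume form. The
form $\Theta=\Sigma^{-1}d\Sigma$ on $M_1$ takes values in $\mathfrak g_2$. By
O'Neill's formulas \cite[9.36]{Bes}, the horizontal, mixed and vertical parts of
$\Ric(g_k)+g_k$ are
\[
\Ric(\hat g)+\hat g-\tfrac14\tr(\Theta\otimes\Theta),\qquad
\tfrac12\dv_\Sigma(d\Sigma),\qquad-\tfrac12\Sigma\dv_{\hat g}\Theta .
\]
The automorphism $e^{\kappa/2}$ takes $\Sigma$ to the standard metric. It takes a
symmetric form $\Sigma D$ with $D\in\mathfrak g_2$ to $e^{\kappa/2}De^{-\kappa/2}$,
which lies in $\cS_2$. Applying this to $d\Sigma$, we see from \eqref{eq:div} that
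the mixed part vanishes.

By \eqref{eq:div} again, $\zeta=Bk=B^{\bar g_1}k_1$ is a $1$-form on $M_1$. So the
gauge term is $\delta_{\hat g}^*\zeta+\frac12\Sigma\,\Theta(\zeta^\sharp)$. The total
vertical part is thus of the form $\Sigma D$ with $D\in\mathfrak g_2$, and
$\cN(k)\in\cF$. The derivative can be read off from these formulas.
\end{proof}

Let $k_0^y=\chi(x_1)(\kappa_1+\kappa_2)(\cdot,y)\in\cF$. As for \eqref{eq:k0}, we
have $\cN(k_0^y)=o(1)$ in $x_1^{2\nu}\Lambda^0(M_1)$, uniformly in $y$. By
Theorem~\ref{th:lin}(a) and the contraction principle, there is a unique small
$v_2(y)\in\cF$ with
\begin{equation}\label{eq:face}
\cN\big(k_0^y+v_2(y)\big)=0,\qquad v_2(y)=o(1)\ \text{in }x_1^{2\nu}\Lambda^2(M_1).
\end{equation}
Near $x_1=0$ we have $\bar g_1=g_0(\bar\gamma_1,\bar\eta_1)$. There the frame
components of $\cN(k_0^y)$ are smooth in all variables up to $x_1=0$, where they
vanish. So the equation, and hence $v_2(y)$, depends smoothly on $y$ in these spaces.
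We need no uniform bound on the derivatives in $y$. Define $v_1$ in the same way on
the other face, and put
\[
k_*=k_0+\chi(x_1/\rho')\,v_1+\chi(x_2/\rho')\,v_2 .
\]
In the charts of $M$, each derivative of $v_2$ in $y$ carries a factor
$x_2\le\rho'$. We choose $\rho'$ so small, depending on $\fc'$, that
$k_*-k_0=o(1)$ in $w\Lambda^2$. By \eqref{eq:quad} and \eqref{eq:k0},
\begin{equation}\label{eq:small}
\cN(k_*)=o(1)\quad\text{in }w\Lambda^0 .
\end{equation}
In the chart of $M_2$ centred at $(x_2,y)$ we have
$k_*=k_0^y+v_2(y)+O(x_2^{2\nu})$ as $x_2\to0$. By \eqref{eq:freeze} and
\eqref{eq:face}, $\cN(k_*)\in x_2^{2\nu}\Lambda^0$. The same holds with $x_1$, and
therefore
\begin{equation}\label{eq:fast}
\cN(k_*)\in(x_1x_2)^{\nu/2}\,w\,\Lambda^0 ,
\end{equation}
with a norm which may depend on $\fc'$.

\section{Solving the Einstein equation}\label{sec:solve}

\subsection*{Existence}
We combine \eqref{eq:small} and \eqref{eq:fast} by means of the function
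\[
\theta=\Big(\frac{x_1x_2}{a+x_1x_2}\Big)^\delta,\qquad0<\delta\le\nu/2,\quad a>0 .
\]
Where $x_1x_2\ge a$ we have $\theta\ge\frac12$. Where $x_1x_2\le a$ we have
$(x_1x_2)^{\nu/2}\le2a^{\nu/2}\theta$. So if $a$ is small enough, depending on
$\fc'$, then $\cN(k_*)=o(1)$ in $\theta w\Lambda^0$.

The derivatives of $\log\theta$ in the charts are $O(\delta)$, uniformly in $a$.
Given $f\in\theta w\Lambda^0$, solve $\bar Lu'=f/\theta$ by Theorem~\ref{th:lin}(b)
and put $u=\theta u'$. In the norms with weight $\theta w$,
\[
\|u\|\le C\|f\|,\qquad\|\bar Lu-f\|\le C\delta\|f\| .
\]
Fix $\delta$ small. We now use the iteration of Graves \cite{Gra}: starting from
$k_*$, replace $k$ by $k+u$, where $u$ corresponds to $f=-2\cN(k)$. By
\eqref{eq:quad}, each step at least halves $\|\cN(k)\|_{\theta w\Lambda^0}$ as long as
$k$ is small in $\Lambda^2$. The corrections have total norm
$O(\|\cN(k_*)\|_{\theta w\Lambda^0})=o(1)$, so $k$ does stay small. In the limit,
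\[
\cN(k)=0,\qquad k=o(1)\ \text{in }\Lambda^2,\qquad
k-k_*\in(x_1x_2)^\delta w\,\Lambda^2 .
\]

Let $g'=g_k$, which is smooth by elliptic regularity, and let $\zeta=B^{\bar g}k$.
Applying $B^{g'}$ to $\Ric(g')+g'+\delta_{g'}^*\zeta=0$ gives
$(\nabla^*\nabla-\Ric(g'))\zeta=0$. Since $\Ric(g')\le-\frac12g'$ and $\zeta$ is
bounded, Lemma~\ref{le:max} with $W=1$ shows that $\zeta=0$. Thus $g'$ is Einstein.

It has conformal infinity $\fc'$ because $k-k_0\in w\Lambda^2$. Near $M_1\times X_2$
the tensor $k$ agrees with $k_0^y+v_2(y)\in\cF$ modulo $x_2^\delta\Lambda^2$, and
similarly near the other face. So $g'$ is near product hyperbolic. The convergence
statement follows from $g'-\bar g=o(1)$ and \eqref{eq:gbar}. This proves (1).

\subsection*{Uniqueness}
Let $g''=g'+h$ be as in (2). We first put $g''$ in Bianchi gauge relative to $g'$,
as in \cite{Biq}. Being Einstein, $g'$ is bounded in every $C^i$ in harmonic charts,
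and these charts define the same spaces $\Lambda^0$ and $\Lambda^2$. For a small
vector field $V$ let $\Psi=\exp^{g'}V$. Then
\[
B^{g'}(\Psi^*g'')=B^{g'}h+(\nabla^*\nabla+1)V+\mathcal R(V),\qquad\mathcal R(0)=0,
\]
where in each chart $\mathcal R:C^{2,\alpha}\to C^{0,\alpha}$ has Lipschitz constant
$O(\|V\|_{\Lambda^2}+\|h\|_{\Lambda^2})$. Corollary~\ref{co:rough} applies to $g'$,
so Picard iteration converges in both $\Lambda^2$ and $W\Lambda^2$ to a zero $V$ of
this expression. The equation for $V$ is quasilinear and elliptic with
$C^{1,\alpha}$ coefficients, so $V$ gains one derivative. Therefore
$h'=\Psi^*g''-g'$ lies in $W\Lambda^2$, and $\|h'\|_{\Lambda^2}\le C\epsilon_0$.

Since $g'+h'$ is Einstein and $B^{g'}h'=0$, the tensor $L^{g'}h'$ is quadratically
small in $h'$. Also $L^{g'}=\bar L+o(1)$. After decreasing the $s_j$ slightly if
necessary, Theorem~\ref{th:lin}(c) gives
\[
\|h'\|_{W\Lambda^2}\le C\big(\epsilon_0+o(1)\big)\|h'\|_{W\Lambda^2}.
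\]
Hence $h'=0$, and the Main Theorem is proved. \qed

\subsection*{Nonuniqueness for slow decay}
It remains to explain why the thresholds in (2) cannot be dropped.

\begin{prop}\label{pr:nonunique}
Suppose that $L^{g_1}$ has a negative eigenvalue and no $L^2$ kernel, and let
$M_2=\RR H^3$. Then the hypotheses of the Main Theorem hold. For some $\delta>0$
there are Einstein metrics $g_t$, not isometric to $g$, with $g_t-g\to0$ in
$(x_1x_2)^\delta\Lambda^2$ as $t\to0$.
\end{prop}

\begin{proof}
The hypotheses hold because $L^{g_2}>0$ and $\Delta_2$ has no $L^2$ eigenvalues. Let
$L_1\psi=-\mu\psi$, and let $b\ne0$ be a radial solution of $\Delta_2b=\mu b$. It
decays like a positive power of $x_2$. So for small $\delta$ and $a=1$ we have
$b\psi\in\theta w\Lambda^2$ and $L^g(b\psi)=0$. The iteration above, with $\bar g=g$
and starting from $t\,b\psi$, gives Einstein metrics $g_t=g+t\,b\psi+O(t^2)$ in this
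space.

Suppose that $g_t$ is isometric to $g$ along a sequence $t\to0$. By unique
continuation there is a point where $b\psi\ne0$ and $g_1$ has negative curvature.
At this point the tangent space has a splitting for which the curvature $R_t$ of
$g_t$ has no mixed components. Both factors are negatively curved there, so
$TM_1\oplus TM_2$ is the only such splitting for $g$. The two summands for $g_t$ are
therefore the graphs of maps $S_1:TM_1\to TM_2$ and $S_2:TM_2\to TM_1$ which tend to
$0$. The components of $R_t$ with three entries in one summand give $S_j=O(t)$. For
$\xi_j\in TM_j$, the mixed sectional curvature then gives
\[
0=-\tfrac t2\,\psi(\xi_1,\xi_1)\,\nabla^2b(\xi_2,\xi_2)+O(t^2).
\]
This is impossible, since $\psi\ne0$ and $\Delta_2b=\mu b\ne0$.
\end{proof}

\begin{rema}
Such factors $M_1$ exist. For the Riemannian Schwarzschild--anti-de~Sitter metrics
on $\RR^2\times S^2$, the operator $L$ has no $L^2$ kernel except at one value of
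the mass \cite{CDK,Kli}. As the mass tends to zero these metrics converge locally,
after rescaling, to the Riemannian Schwarzschild metric. For the latter,
$\int\la Lh,h\ra<0$ for some compactly supported $h$ \cite{GPY,Del}. So $L$ has a
negative eigenvalue when the mass is small.
\end{rema}

\end{document}
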